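# A direct proof of the Ouyang–Xu theorem on BMO, Carleson measures and uniform convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ouyang and Xu proved that the two halves of the Carleson measure characterization of vector-valued BMO hold exactly when the target space has an equivalent uniformly convex, respectively uniformly smooth, norm of the corresponding power type. We give a short proof of all four implications, on $\mathbb R^n$ and on the circle. It uses no singular integrals, Hardy spaces or tent spaces. It assumes neither vector-valued Littlewood–Paley theory nor Pisier's renorming theorem.

## 1. The theorem

Let $X$ be a Banach space, $2\le q<\infty$ and $p=q/(q-1)$. The letter $s$ stands for either exponent. Complex spaces are regarded as real ones. A norm is *$q$-uniformly convex*, respectively *$p$-uniformly smooth*, if for all unit vectors $a,b$ and all $t>0$,
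$$1-\Big\|\frac{a+b}2\Big\|\ge c\|a-b\|^q,\qquad\text{respectively}\qquad \frac{\|a+tb\|+\|a-tb\|}2-1\le Ct^p .$$

Let $\mathcal P$ be the class of strongly measurable $f:\mathbb R^n\to X$ with $\int\|f(x)\|(1+|x|)^{-n-1}dx<\infty$. We write $P_t$ for the Poisson kernel and for convolution with it. Put
$$Df(x,t)=t\,\nabla_{x,t}P_tf(x),\qquad d\mu=\frac{dx\,dt}{t}.$$
The norm of a gradient is the sum of the norms of its components. For a cube $Q$ of side $\ell$, let $R_Q=Q\times(0,\ell)$ and let $f_Q$ be the mean of $f$ on $Q$. Define
$$\|f\|_*=\sup_Q\frac1{|Q|}\int_Q\|f-f_Q\|\,dx,\qquad [f]_s^s=\sup_Q\frac1{|Q|}\int_{R_Q}\|Df\|^s\,d\mu .$$
The tents $\widehat Q$ used in [OX] give an equivalent quantity, because $\widehat Q\subset R_Q\subset\widehat{3Q}$.

**Theorem 1** (Ouyang–Xu). *Fix $n\ge1$.*

**(A)** *The following are equivalent.*

- (A1) *$X$ has an equivalent $q$-uniformly convex norm.*
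- (A2) *$[f]_q\le C\|f\|_*$ for all $f\in BMO(\mathbb R^n;X)$.*
- (A3) *$[f]_q\le C\|f\|_\infty$ for all $X$-valued trigonometric polynomials in $x_1$.*

**(B)** *The following are equivalent.*

- (B1) *$X$ has an equivalent $p$-uniformly smooth norm.*
- (B2) *$\|f\|_*\le C[f]_p$ for all $f\in\mathcal P$.*
- (B3) *The same inequality holds for all $X$-valued trigonometric polynomials in $x_1$.*
- (B4) *The same inequality holds for all $f\in C_c^\infty(\mathbb R^n;X)$.*

For a trigonometric polynomial $f:\mathbb T\to X$ with harmonic extension $u$ to the disc $\mathbb D$, put $K_w(z)=(1-|w|^2)/|1-\bar wz|^2$ and
$$\mathcal C_s(f)^s=\sup_{w\in\mathbb D}\int_{\mathbb D}(1-|z|)^{s-1}\|\nabla u\|^sK_w\,dA,\qquad
\mathcal B_s(f)^s=\sup_{w\in\mathbb D}\int_{\mathbb T}\|f-u(w)\|^sK_w\,\frac{|dz|}{2\pi}.$$

**Theorem 2** (Ouyang–Xu). *The inequality $\mathcal C_q(f)\le C\mathcal B_q(f)$ holds for all trigonometric polynomials if and only if* (A1) *holds. The inequality $\mathcal B_p(f)\le C\mathcal C_p(f)$ holds for all of them if and only if* (B1) *holds. In both, $\mathcal B_s(f)$ may be replaced by the $BMO(\mathbb T;X)$ norm.*

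These statements contain Theorems 0.1, 3.1 and 4.1 of [OX], in the arXiv numbering. The remaining exponents are covered at the end of §7.

## 2. Earlier work and what is new

The proof in [OX] builds on Pisier's martingale characterization of uniform convexity [Pi] and on the Littlewood–Paley theory of Xu [X1] and Martínez–Torrea–Xu [MTX]. It adds an operator-valued Calderón–Zygmund operator, $H^1$–BMO duality and a tent space inequality from [CMS].

Hytönen and Naor [HN] later gave a shorter proof of the $L^q$ Littlewood–Paley inequality, using Rota's dilation and Pisier's martingale inequality; see also [X2]. This simplifies one input of [OX] but leaves the converse implications unchanged. There are also versions for martingales [Ji], Bessel operators [BCR] and more general kernels [HXZ]. The last two use [OX]. The simplest complete proof I know of is therefore [OX] combined with [HN].

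What is new here is the proof, which never passes through an $L^r$ or $H^1$ square function inequality.

| Implication | Previous route | This paper |
|---|---|---|
| (A1)⇒(A2) | Martingale cotype, dilation, an $L^q$ inequality, localization | One pointwise inequality that telescopes (§3) |
| (B1)⇒(B2) | An $H^1$ bound for the area function, tent spaces, duality | Hölder's inequality on one box (§4) |
| Both converses | Singular integrals, duality, extrapolation, transference, Pisier's theorem | One family of test functions (§5) and an explicit norm (§6) |

Two observations shorten the converses. First, martingales can be transferred with an error that is *uniform in $x$*, so the Carleson hypotheses can be tested directly. Second, an exponential extremal function produces the norm from a bound that holds only *with probability $1/2$ for bounded martingales*, so no extrapolation is needed.

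Several ingredients have earlier sources.

- Bounding a gradient by a defect in the mean value inequality follows Luecking [Lu] and Pavlović [Pa]. See [BP] for vector-valued analytic functions.
- Inequality (3) is standard; see [MN, §6.3]. The function $h$ in §3 is the usual semigroup interpolation, as used for BMO in [JM].
- The pairing identity in §4 is classical [FS].
- Transference along rapidly increasing frequencies is due to Bourgain [Bo]. Xu [X1] applied it to Littlewood–Paley functions.
- Renorming by an infimum over martingales is Pisier's idea [Pi]. For passing from uniformly convex functions to norms, see [BGHV].

### Background facts

Besides elementary analysis, Theorem 1 uses three standard facts. Constants in $\lesssim$ and $\approx$ depend only on $n$, $q$ and the constants in the hypothesis at hand.

**(F1)** A $q$-uniformly convex norm satisfies, for some $\gamma>0$ and all $a,b\in X$,
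$$\Big\|\frac{a+b}2\Big\|^q+\gamma\|a-b\|^q\le\frac{\|a\|^q+\|b\|^q}2 .$$
This is the homogeneous form of the definition [BCL, Proposition 7].

**(F2)** $X$ has an equivalent $p$-uniformly smooth norm if and only if $X^*$ has an equivalent $q$-uniformly convex norm. This is Lindenstrauss duality together with the reflexivity of uniformly convex spaces [LT, §1.e].

**(F3)** The John–Nirenberg inequality: $|Q|^{-1}\int_Q\|f-f_Q\|^s\lesssim\|f\|_*^s$. It follows from the scalar case applied to the function $\|f-f_Q\|$.

Since $\|f_{2^jQ}-f_Q\|\lesssim j\|f\|_*$, (F3) gives
$$\sum_{j\ge0}\frac{2^{-j}}{|2^jQ|}\int_{2^jQ}\|f-f_Q\|^s\lesssim\|f\|_*^s. \tag{1}$$
The formula for the Poisson kernel gives, with $\nabla=\nabla_{x,t}$,
$$t|\nabla P_t(x)|\lesssim P_t(x),\qquad |\nabla^jP_t(x)|\lesssim(t+|x|)^{-n-j}\quad(j=1,2). \tag{2}$$

The implications (A2)⇒(A3), (B2)⇒(B3) and (B2)⇒(B4) are trivial. We now prove the others.

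## 3. Convexity gives the upper estimate: (A1)⇒(A2)

We may assume that the norm satisfies (F1). For an $X$-valued random variable $Z\in L^q$, apply (F1) to $Z$ and $\mathbb EZ$ and take expectations. Jensen's inequality gives $\|\mathbb EZ\|^q\le\mathbb E\|\frac12(Z+\mathbb EZ)\|^q$, so
$$2\gamma\,\mathbb E\|Z-\mathbb EZ\|^q\le\mathbb E\|Z\|^q-\|\mathbb EZ\|^q. \tag{3}$$

By translation and dilation it suffices to treat the unit cube $Q$ centred at $0$. We may assume $f_Q=0$. By (1),
$$A:=P_2(\|f\|^q)(0)\lesssim\|f\|_*^q .$$

Put $u_t=P_tf$. The semigroup law and $\int\nabla P_t\,dx=0$ give
$$Df(x,2t)=2t\int\nabla P_t(x-y)\,\big(u_t(y)-u_{2t}(x)\big)\,dy .$$
Under the probability measure $P_t(x-y)\,dy$, the function $u_t$ has mean $u_{2t}(x)$. Hence (2), Jensen's inequality and (3) yield
$$\|Df(x,2t)\|^q\lesssim P_t(\|u_t\|^q)(x)-\|u_{2t}(x)\|^q. \tag{4}$$

Let $h(t)=P_{2-t}(\|u_t\|^q)(0)$ for $0<t\le1$. Then $0\le h\le A$, since $\|u_t\|^q\le P_t(\|f\|^q)$. For $t\le\frac12$, integrate (4) against $P_{2-2t}(x)\,dx$. This kernel is $\gtrsim1$ on $Q$, so
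$$\int_Q\|Df(x,2t)\|^q\,dx\lesssim h(t)-h(2t).$$
The right side telescopes:
$$\int_\epsilon^{1/2}\big(h(t)-h(2t)\big)\frac{dt}t=\int_\epsilon^{2\epsilon}h\,\frac{dt}t-\int_{1/2}^1h\,\frac{dt}t\le A\log2 .$$
Letting $\epsilon\to0$ gives $\int_{R_Q}\|Df\|^qd\mu\lesssim\|f\|_*^q$. ∎

## 4. Smoothness gives the lower estimate: (B1)⇒(B2)

Let $f\in\mathcal P$ with $[f]_p\le1$. The mean value property of $\nabla P_tf$ on the ball of radius $t/2$ about $(x,t)$, followed by Hölder's inequality, gives
$$\|Df(x,t)\|\lesssim1. \tag{5}$$

Again it suffices to treat the unit cube $Q$ centred at $0$. Simple functions $g_0:Q\to X^*$ with $\|g_0\|_\infty\le1$ norm $L^1(Q;X)$, and
$$\int_Q\langle f-f_Q,g_0\rangle=\int_Q\langle f,g_0-(g_0)_Q\rangle .$$
So it is enough to prove $|\int\langle f,g\rangle|\lesssim1$ for simple $g$ supported in $Q$, with mean zero and $\|g\|_\infty\le2$.

Let $R=R_{2Q}$. On $R$, both $P_tg$ and $Dg$ are bounded. Off $R$, write $P_tg(x)=\int_Q(P_t(x-y)-P_t(x))g(y)\,dy$ and use (2) to get
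$$\|P_tg(x)\|\lesssim(t+|x|)^{-n-1},\qquad\|Dg(x,t)\|\lesssim t\,(t+|x|)^{-n-2}. \tag{6}$$
In particular, $\|P_tg(x)\|+\|Dg(x,t)\|\lesssim(1+t+|x|)^{-n-1}$ everywhere. As $t\to0$, we have $P_tg\to g$ and $Dg\to0$ at the Lebesgue points of $g$.

Put $\Lambda(t)=\int\langle f,P_{2t}g\rangle\,dx$. By dominated convergence, $\Lambda(0+)=\int\langle f,g\rangle$, $\Lambda(\infty)=0$, and $t\Lambda'(t)\to0$ at both ends. The semigroup law and Fubini's theorem give $\Lambda''(t)=4\int\langle\partial_tP_tf,\partial_tP_tg\rangle\,dx$. Therefore
$$\Big|\int\langle f,g\rangle\,dx\Big|=\Big|\int_0^\infty t\Lambda''(t)\,dt\Big|\le4\int_{\mathbb R^{n+1}_+}\|Df\|\,\|Dg\|\,d\mu .$$

By (F2), §3 applies to $X^*$, so $[g]_q\lesssim1$. By Hölder's inequality, the integral over $R$ is at most $|2Q|\,[f]_p[g]_q\lesssim1$. By (5) and (6), the integral over the complement is
$$\lesssim\int_{\mathbb R^{n+1}_+\setminus R}(t+|x|)^{-n-2}\,dx\,dt\lesssim1 .\qquad∎$$

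## 5. Testing the Carleson inequalities

Put $G_sf(x)=\int_0^\infty\|Df(x,t)\|^s\,dt/t$ and $Q_0=[0,2\pi]^n$. Then
$$[f]_s^s\le\sup_xG_sf(x),\qquad\text{and}\qquad (G_sf)_{Q_0}\le[f]_s^s\ \text{ if $f$ is $2\pi\mathbb Z^n$-periodic}. \tag{7}$$
For the second inequality, use the cubes $[0,2\pi k]^n$ and let $k\to\infty$. We regard functions on $\mathbb T=\mathbb R/2\pi\mathbb Z$ as functions of $x_1$. Integrals over tori are normalized.

Fix $m$. For a positive integer $N$, let $\theta^N(x)=(Nx_1,N^2x_1,\dots,N^mx_1)$. Every continuous $H$ on $\mathbb T^m$ satisfies
$$(H\circ\theta^N)_{Q_0}\longrightarrow\int_{\mathbb T^m}H\qquad(N\to\infty). \tag{8}$$
This holds for characters, because a nonzero polynomial in $N$ has finitely many roots. The general case follows by uniform approximation.

**Lemma 3.** *Let $r$ be a real trigonometric polynomial with mean zero. For $1\le k\le m$, let $b_k$ be an $X$-valued trigonometric polynomial in $\theta_1,\dots,\theta_{k-1}$. Let $\chi\equiv1$ or $\chi\in C_c^\infty(\mathbb R^n;\mathbb R)$. Put*
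$$F(\theta)=\sum_{k=1}^mb_k(\theta)\,r(\theta_k),\qquad f_N=\chi\cdot(F\circ\theta^N),\qquad H(\theta)=\sum_{k=1}^m\|b_k(\theta)\|^s\,G_sr(\theta_k).$$
*Then $G_sf_N-|\chi|^s\,(H\circ\theta^N)\to0$ uniformly on $\mathbb R^n$ as $N\to\infty$.*

*Proof.* For $e_\xi(x)=e^{i\xi\cdot x}$ we have $De_\xi(x,t)=e_\xi(x)w_\xi(t)$, where
$$w_\xi(t)=t\,(i\xi,-|\xi|)\,e^{-t|\xi|}.$$
By dilation invariance of $dt/t$ and dominated convergence, the $w_\xi$ are bounded in $L^s(dt/t)$, and
$$\|w_{\xi+\eta}-w_\xi\|_{L^s(dt/t)}\to0\qquad\text{as }|\eta|/|\xi|\to0. \tag{9}$$

Write $f_N=\sum_ka_kr_k$, where $a_k=\chi\cdot(b_k\circ\theta^N)$ and $r_k(x)=r(N^kx_1)$. Expand the three factors in exponentials, using coordinates in the finite-dimensional span of the coefficients:

- $r_k$ has frequencies $\xi$ with $|\xi|\ge N^k$;
- $b_k\circ\theta^N$ has frequencies $\eta$ with $|\eta|=O(N^{k-1})$;
- $\chi=\int e_\zeta\,d\nu(\zeta)$ for a finite complex measure $\nu$.

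The number of terms, their coefficients and $\nu$ do not depend on $N$. At each $x$, each term of $D(a_kr_k)-a_kDr_k$ has $L^s(dt/t)$ norm at most a fixed multiple of
$$\int\|w_{\xi+\eta+\zeta}-w_\xi\|_{L^s(dt/t)}\,d|\nu|(\zeta).$$
This tends to $0$ by (9) and dominated convergence. Hence, uniformly in $x$,
$$Df_N(x,\cdot)=\sum_ka_k(x)\,Dr_k(x,\cdot)+o(1)\qquad\text{in }L^s(dt/t).$$

Now $|Dr_k(x,t)|\le C_rN^kt\,e^{-N^kt}$. Up to another uniform $o(1)$, we may therefore restrict the $k$-th term to $N^{-k-1/2}<t<N^{-k+1/2}$. These intervals are disjoint, so the $s$-th powers of the norms add. All these norms are uniformly bounded, and $G_sr_k(x)=G_sr(N^kx_1)$. The lemma follows. ∎

A *martingale* will mean a function $M$ on $\{-1,1\}^m$, with the uniform probability, written in its unique form
$$M(\varepsilon)=\mathbb EM+\sum_{k=1}^m\varepsilon_k\,d_k(\varepsilon_1,\dots,\varepsilon_{k-1}).$$
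Put $S_s(M)=\sum_k\|d_k\|^s$.

**Proposition 4.** *The following hold for all $X$-valued martingales, with constants independent of $m$.*

(a) *Under* (A3), $\ \mathbb E\,S_q(M)\lesssim\|M\|_\infty^q$.

(b) *Under* (B3) *or* (B4), $\ \mathbb E\|M-\mathbb EM\|\lesssim\|S_p(M)\|_\infty^{1/p}$.

*Proof.* Extend $M$ and the $d_k$ to $[-1,1]^m$, affinely in each variable. The functions $\|M\|$ and $S_p(M)$ are convex in each variable, so their maxima do not increase.

Let $\sigma=\operatorname{sgn}\cos$ and let $\sigma_j$ be its Fejér means. They have mean zero, satisfy $|\sigma_j|\le1$, and converge to $\sigma$ almost everywhere. The $\sigma(\theta_k)$ are independent uniform signs on $\mathbb T^m$. In both parts we apply Lemma 3 with
$$b_k(\theta)=d_k\big(\sigma_j(\theta_1),\dots,\sigma_j(\theta_{k-1})\big),$$
letting first $N\to\infty$ and then $j\to\infty$.

(a) Take $r=\sigma_j$ and $\chi\equiv1$. Then $F=M(\sigma_j(\theta_1),\dots,\sigma_j(\theta_m))-\mathbb EM$, so $\|f_N\|_\infty\le2\|M\|_\infty$. The function $H$ is continuous, and $b_k$ does not depend on $\theta_k$. By (8), Lemma 3, (7) and (A3),
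$$\Big(\int_{\mathbb T}G_q\sigma_j\Big)\sum_k\int_{\mathbb T^m}\|b_k\|^q=\lim_N\,(G_qf_N)_{Q_0}\lesssim\|M\|_\infty^q .$$
As $j\to\infty$, the sum tends to $\mathbb ES_q(M)$. Also $D\sigma_j\to D\sigma$ pointwise, so Fatou's lemma gives $\liminf_j\int G_q\sigma_j\ge\int G_q\sigma>0$. This proves (a).

(b) Take $r=\cos$. Under (B3), take $\chi\equiv1$. Under (B4), take $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ on $Q_0$. Since $\int F=0$, (8) shows that the mean oscillation of $f_N$ on $Q_0$ tends to $\int\|F\|$. By the hypothesis, (7) and Lemma 3,
$$\int_{\mathbb T^m}\|F\|\lesssim\limsup_N\,[f_N]_p\le(\sup H)^{1/p}\lesssim\|S_p(M)\|_\infty^{1/p}.$$
As $j\to\infty$, $F$ converges in $L^1$ to $\sum_kd_k(\sigma(\theta_1),\dots,\sigma(\theta_{k-1}))\cos\theta_k$. The conditional expectation of this sum, given all the signs $\varepsilon_k=\sigma(\theta_k)$, is $\frac2\pi(M-\mathbb EM)$. This proves (b). ∎

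## 6. Constructing the norm

**Proposition 5.** *Let $Y$ be a Banach space with closed unit ball $U$. Suppose there is $\lambda>0$ such that*
$$\mathbb P\big(S_q(M)>\lambda\big)\le\tfrac12\qquad\text{for every martingale $M$ with values in $U$}. \tag{10}$$
*Then $Y$ has an equivalent $q$-uniformly convex norm.*

*Proof.* For $a\in U$ define
$$\psi(a)=\inf\big\{\mathbb E\,e^{-S_q(M)}:\ M\text{ a martingale with values in }U,\ \mathbb EM=a\big\}.$$
This function is even. By (10), $\kappa\le\psi\le1$, where $\kappa=e^{-\lambda}/2$.

Let $a\pm d\in U$, and let $M_\pm$ be $U$-valued martingales with means $a\pm d$. Toss one new sign and follow $M_+$ or $M_-$ accordingly. The resulting martingale has mean $a$, and its first coefficient is $d$. Taking infima,
$$\psi(a)\le e^{-\|d\|^q}\,\frac{\psi(a+d)+\psi(a-d)}2 .$$
Since $e^x\ge1+x$, the function $\varphi=\psi-\psi(0)$ satisfies
$$\varphi(a)+\kappa\|d\|^q\le\frac{\varphi(a+d)+\varphi(a-d)}2. \tag{11}$$
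Thus $\varphi$ is bounded and midpoint convex, hence convex. Moreover $\kappa\|x\|^q\le\varphi(x)\le\|x\|$ on $U$. The lower bound is (11) with $a=0$. The upper bound follows from convexity, $\varphi(0)=0$ and $\varphi\le1$.

Put $c_0=2^{-q}\kappa$ and $V=\{x\in U:\varphi(x)\le c_0\}$. This set is convex and symmetric, and $c_0U\subset V\subset\frac12U$. Its Minkowski functional $\|\cdot\|_V$ is therefore an equivalent norm.

Suppose $a\pm d\in V$, and put $\tau=\kappa\|d\|^q\le1$. Then $2a\in U$, so convexity and (11) give
$$\varphi\big((1+\tau)a\big)\le(1-\tau)\varphi(a)+\tau\varphi(2a)\le\varphi(a)+\tau\le c_0 .$$
Hence
$$\|a\|_V\le\frac1{1+\tau}\le1-\frac\tau2\le1-\frac{\kappa c_0^q}2\,\|d\|_V^q .$$
By continuity this holds whenever $\|a\pm d\|_V\le1$. So $\|\cdot\|_V$ is $q$-uniformly convex. ∎

If $Y$ is complex, then $\psi(e^{i\theta}a)=\psi(a)$, so the new norm is a complex norm.

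**Proof of (A3)⇒(A1).** Proposition 4(a) and Markov's inequality give (10) for $Y=X$. ∎

**Proof that (B3) or (B4) implies (B1).** By (F2) and Proposition 5, it suffices to prove (10) for $Y=X^*$. Let $M$ take values in the unit ball of $X^*$. Each $d_k$ is half the difference of two averages of $M$, so $\|d_k\|\le1$. Let $I_k$ be the indicator of $\{\sum_{j<k}\|d_j\|^q\le\lambda\}$, and put $T=\sum_kI_k\|d_k\|^q$. Then
$$\lambda\,\mathbf 1_{\{S_q(M)>\lambda\}}\le T\le\lambda+1 .$$
Choose $v_k(\varepsilon_1,\dots,\varepsilon_{k-1})$ in the unit ball of $X$ with $\langle v_k,d_k\rangle\ge\frac12\|d_k\|$. The $X$-valued martingale
$$L=\sum_k\varepsilon_k\,I_k\|d_k\|^{q-1}v_k$$
has mean zero and satisfies $S_p(L)\le T$. Orthogonality of martingale differences and Proposition 4(b) give
$$\lambda\,\mathbb P\big(S_q(M)>\lambda\big)\le\mathbb ET\le2\,\mathbb E\langle L,M\rangle\le2\,\mathbb E\|L\|\lesssim(\lambda+1)^{1/p}.$$
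Since $p>1$, (10) holds for large $\lambda$. This completes the proof of Theorem 1. ∎

## 7. The disc

Let $n=1$ and $\tilde f(x)=f(e^{ix})$. Theorem 2 follows from Theorem 1 once we check that, in every Banach space,
$$\mathcal B_s(f)\approx\|f\|_{BMO(\mathbb T;X)}\approx\|\tilde f\|_*,\qquad\mathcal C_s(f)\approx[\tilde f]_s .$$

**Oscillation.** Given $w\in\mathbb D$, let $I$ be the arc centred at $w/|w|$ of length $2\pi(1-|w|)$, with $I=\mathbb T$ if $w=0$. On $\mathbb T$,
$$\frac{\mathbf 1_I}{|I|}\lesssim K_w\lesssim\sum_{j\ge0}2^{-j}\,\frac{\mathbf 1_{2^jI}}{|2^jI|},$$
where arcs that are too long are replaced by $\mathbb T$. The left bound gives $\|f\|_{BMO(\mathbb T;X)}\lesssim\mathcal B_s(f)$. The right bound and (1) for arcs give the reverse inequality, since replacing $f_I$ by the $K_w$-mean $u(w)$ costs at most a factor $2$.

On an interval longer than $2\pi$, the mean oscillation of $\tilde f$ is at most four times that over one period. Hence $\|\tilde f\|_*\approx\|f\|_{BMO(\mathbb T;X)}$.

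**Carleson norms.** We have $P_t\tilde f(x)=u(z)$ with $z=e^{ix-t}$. Let $\alpha$ be the image under this map of $\|D\tilde f\|^sd\mu$ on one period, and let $\beta$ be the measure in the definition of $\mathcal C_s$. Thus
$$d\alpha\approx|z|^{s-2}\Big(\log\frac1{|z|}\Big)^{s-1}\|\nabla u\|^s\,dA,\qquad d\beta=(1-|z|)^{s-1}\|\nabla u\|^s\,dA .$$
For an interval $I$, let $W_I$ be the image of $R_I$. For a positive measure $\nu$ on $\mathbb D$, put
$$\|\nu\|_C=\nu(\mathbb D)+\sup_{|I|\le1}\frac{\nu(W_I)}{|I|}.$$
Periodicity and (7) give $[\tilde f]_s^s\approx\|\alpha\|_C$. The standard equivalence $\sup_w\int K_w\,d\nu\approx\|\nu\|_C$ [Ga, Lemma VI.3.3] gives $\mathcal C_s(f)^s\approx\|\beta\|_C$.

The measures $\alpha$ and $\beta$ are comparable on $\{|z|>\frac14\}$, which contains every $W_I$ with $|I|\le1$. Both weights are integrable near $0$, and subharmonicity gives
$$\sup_{|z|\le1/2}\|\nabla u\|^s\lesssim\int_{1/4<|z|<3/4}\|\nabla u\|^s\,dA .$$
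So, for both measures, the mass of $\{|z|\le\frac14\}$ is bounded by a constant times the mass of its complement. Hence $\|\alpha\|_C\approx\|\beta\|_C$, and Theorem 2 follows. ∎

**Other exponents.** The abstract of [OX] allows every exponent in $(1,\infty)$. Sections 5–7 use only $1<p,q<\infty$. In real dimension at least two, and so in every nonzero complex space, no norm is $q$-uniformly convex with $q<2$ or $p$-uniformly smooth with $p>2$ [LT, §1.e]. For those exponents the corresponding inequalities therefore fail too, and the equivalences remain true.
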